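# A short self-contained proof of the weak graph complement conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barioli, Fallat, Gupta and Li proved that $\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)<(1+1/\sqrt2)\,n+1$ for every graph $G$ on $n\ge4$ vertices. We prove this directly from the definitions, with the better constant $\sqrt2$. The proof orders the vertices greedily and perturbs the zeros of a staircase matrix. It also gives a short proof of Hall's Delta Theorem. One further paragraph improves the bound to $(4n+2)/3$.

## 1. Introduction

Let $G$ be a simple graph on $n\ge 1$ vertices, with complement $G^c$. Let $\mathcal S(G)$ be the set of real symmetric $n\times n$ matrices $A$ such that, for $i\ne j$, we have $A_{ij}\neq0$ exactly when $ij$ is an edge. Such a matrix has the *strong Arnold property* (SAP) if $X=0$ is the only real symmetric matrix with
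$$AX=0,\qquad A\circ X=0,\qquad I\circ X=0,$$
where $\circ$ is the entrywise product. Let $\operatorname{mr}_\nu(G)$ be the least rank of a positive semidefinite matrix in $\mathcal S(G)$ with the SAP. Then $\nu(G)=n-\operatorname{mr}_\nu(G)$ is the parameter of Colin de Verdière [2]. Upper bounds on $\operatorname{mr}_\nu$ also bound the ordinary and the positive semidefinite minimum rank.

The graph complement conjecture for $\nu$ asserts that $\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)\le n+2$. Its weak form asks for a bound $cn+2$ with a constant $c<2$.

### Previous results

Barioli, Fallat, Gupta and Li [1, Theorem 2.3] settled the weak form by proving that, for $n\ge4$,
$$\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)<\Bigl(1+\frac1{\sqrt2}\Bigr)n+1. \tag{1}$$
Their deduction is brief, but it rests on four theorems:

- Mader's theorem on highly connected subgraphs [6];
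- the Lovász–Saks–Schrijver theorem on orthogonal representations of highly connected graphs [5];
- van der Holst's theorem that such representations yield the SAP [4];
- the monotonicity of $\nu$ [2].

They also showed [1, Section 3.1] that the bound $\sqrt2\,n+1$ would follow from the conjecture $\nu(G)\ge\delta(G)$, where $\delta$ is the minimum degree. Hall [3] has since proved that conjecture, now called the Delta Theorem. He parametrizes the construction of [5] by polynomials and develops a calculus of "hanging garden" diagrams to show that their leading terms do not cancel. This gives a second proof of (1), and the best previously stated bound that I know.

### What is new

The main contribution is an elementary proof of the following theorem, which contains (1).

**Theorem 1.** *Every graph $G$ on $n\ge1$ vertices satisfies*
$$\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)<\sqrt2\,n+1 .$$

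The whole proof is in Section 2. It uses none of the four theorems above, nor the Delta Theorem. It needs only basic linear algebra, the continuity of matrix inversion, and the fact that finitely many nonzero real polynomials are simultaneously nonzero at some point.

Choosing vectors one vertex at a time goes back to [5]. From Hall [3] I take the use of a greedy ordering, the sets whose independence must be checked, and the SAP criterion in Lemma 3. The new idea is to give the coordinates the weights $\varepsilon,\varepsilon^2,\varepsilon^3,\dots$ in the inner product. As $\varepsilon\to0$, being orthogonal to $k$ suitable vectors turns into having the first $k$ coordinates equal to zero. Hall's non-cancellation argument is then replaced by the observation that certain submatrices of a staircase matrix have no zero on the diagonal.

Section 3 improves the constant.

**Theorem 2.** *Every graph $G$ on $n\ge1$ vertices satisfies $2\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)\le 2n+1$. Consequently,*
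$$\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)\le\frac{4n+2}{3}.$$

Theorem 2 can also be deduced by combining [2], [3] and a theorem of Mitchell [7], though I have not seen it stated. The proof here is again self-contained.

## 2. Proof of Theorem 1

Say that vectors $u_v$ in a real inner product space, one for each vertex $v$, *represent* $G$ if the vectors of two distinct vertices are orthogonal exactly when those vertices are nonadjacent.

**Lemma 3** (Hall [3]). *Let vectors $u_v$ represent $G$ in a space of dimension $D$. Suppose that, in some ordering of the vertices, the earlier non-neighbours of each vertex have linearly independent vectors. Then $\operatorname{mr}_\nu(G)\le D$.*

*Proof.* The Gram matrix $A$ of the vectors is positive semidefinite, lies in $\mathcal S(G)$, and has rank at most $D$. Suppose that $X\ne0$ violates the SAP. Let $c$ be its last nonzero column, belonging to vertex $j$. By the symmetry of $X$, we have $c_i=0$ for all $i$ after $j$. Since $I\circ X=A\circ X=0$, the column $c$ is therefore supported on the earlier non-neighbours of $j$. But $\|\sum_i c_iu_i\|^2=c^{\mathsf T}Ac=0$, contradicting independence. ∎

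Now number the vertices $1,\dots,n$ *greedily*: at each step, take an unnumbered vertex with the fewest numbered non-neighbours. (This is maximum cardinality search [9].) Write $[m]=\{1,\dots,m\}$, and put
$$W_j=\{i<j: i\text{ is not adjacent to }j\},\qquad k_j=|W_j|.$$
When vertex $i$ was chosen, every vertex $j\ge i$ was available. Hence
$$k_i\le |W_j\cap[i-1]|\qquad(i\le j). \tag{2}$$
In particular, $k_1\le\dots\le k_n$. Vertex $j$ has $j-1-k_j$ earlier neighbours. Let
$$b=\max_j\,(j-1-k_j).$$

**Proposition 4.** $\operatorname{mr}_\nu(G)\le n-b$.

*Proof.* Let $h$ be a vertex with $b$ earlier neighbours. Put $d=h-b=k_h+1$ and $T=\{h+1,\dots,n\}$. For small $\varepsilon>0$, we represent $G$ by vectors $u_j=(x_j,z_j)$ in $\mathbb R^d\oplus\mathbb R^{n-h}$, with the inner product
$$\bigl\langle (x,z),(x',z')\bigr\rangle=\sum_{t=1}^d\varepsilon^t x_tx'_t+\varepsilon^{d+1}\,z\cdot z'.$$
This space has dimension $n-b$.

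**Step 1: the pairs that meet $T$.** The adjacency matrix of $G[T]$ plus $nI$ is positive definite, by diagonal dominance. So it is the Gram matrix of a basis $(z_j)_{j\in T}$ of $\mathbb R^{n-h}$. For $i\le h$, define $z_i$ by its products with this basis: $z_i\cdot z_j$ is $1$ if $ij$ is an edge, and $0$ otherwise. (If $T$ is empty, all $z_i$ are zero.)

Set $x_j=0$ for $j\in T$. However we choose $x_1,\dots,x_h$, a pair of distinct vertices that meets $T$ now has orthogonal vectors exactly when it is a non-edge.

**Step 2: a staircase matrix.** Let $Y=(y_{jt})$ be the $h\times d$ matrix whose $j$th row $y_j$ begins with $k_j$ zeros, and whose other entries are distinct variables. For $j\le h$, call $S$ a *test set for $j$* if $S=W_j$, or if $S=W_j\cup\{p\}$ for an earlier neighbour $p$ of $j$. Then $|S|\le k_j+1\le d$. Let $Y_S$ be the square submatrix of $Y$ on the rows $S$ and the first $|S|$ columns.

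If $i$ is the $t$th smallest element of $S$, then (2) gives
$$k_i\le|S\cap[i-1]|=t-1,$$
so $y_{it}$ is a variable. Thus every diagonal entry of $Y_S$ is a variable. Hence $Y_S$ can be specialized to the identity matrix, and $\det Y_S$ is a nonzero polynomial. Fix nonzero real values of the variables for which all the matrices $Y_S$ are invertible.

**Step 3: perturbing the zeros.** For $j=1,\dots,h$ in turn, we define $x_j=x_j(\varepsilon)$ for all sufficiently small $\varepsilon>0$, in such a way that $x_j\to y_j$ as $\varepsilon\to0$. Suppose this has been done for all $i<j$.

Let $S$ be a test set for $j$, put $s=|S|$, and consider vectors of the form
$$x=(\xi_1,\dots,\xi_s,\;y_{j,s+1},\dots,y_{jd}). \tag{3}$$
After division by $\varepsilon^s$, the condition that $(x,z_j)$ be orthogonal to $u_i$ for all $i\in S$ reads
$$\sum_{t\le s}x_{it}\,\frac{\xi_t}{\varepsilon^{s-t}}
=-\sum_{t>s}\varepsilon^{t-s}x_{it}\,y_{jt}-\varepsilon^{d+1-s}\,z_i\cdot z_j\qquad(i\in S). \tag{4}$$
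Regard this as a square linear system in the unknowns $\xi_t/\varepsilon^{s-t}$. As $\varepsilon\to0$, its matrix tends to the invertible matrix $Y_S$, and its right side tends to $0$. Therefore:

> $(*)$ For small $\varepsilon$, the system (4) has a unique solution, and $\xi_1,\dots,\xi_s\to0$ as $\varepsilon\to0$.

Define $x_j$ to be the vector (3) given by the solution for $S=W_j$. (If $W_j$ is empty, this means $x_j=y_j$.) Then $x_j\to y_j$, and $u_j$ is orthogonal to the vectors of all earlier non-neighbours of $j$.

Now let $p$ be an earlier neighbour of $j$, and take $S=W_j\cup\{p\}$, so that $s=k_j+1$. The vector $x_j$ also has the form (3) for this $s$, with $\xi_s$ equal to the nonzero constant $y_{js}$. By $(*)$, it does not solve (4) when $\varepsilon$ is small. It satisfies the equations indexed by $W_j$, so it fails the one indexed by $p$. That is, $\langle u_p,u_j\rangle\ne0$.

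There are finitely many test sets, so $u_1,\dots,u_n$ represent $G$ for all sufficiently small $\varepsilon$.

**Step 4: independence.** For $j\le h$ and small $\varepsilon$, the vectors $(x_i)_{i\in W_j}$ are independent, because $Y_{W_j}$ is invertible. For $i\in T$ we have $u_i=(0,z_i)$, and these $z_i$ are independent. Hence the vectors $(u_i)_{i\in T\cup W_j}$ are independent. So Lemma 3 applies with the ordering $h+1,\dots,n,1,\dots,h$. ∎

*Proof of Theorem 1.* Put $r=\operatorname{mr}_\nu(G)$ and $r'=\operatorname{mr}_\nu(G^c)$. Since $k_j\ge j-1-b$, Proposition 4 gives
$$|E(G^c)|=\sum_{j=1}^n k_j\ \ge\sum_{j=b+1}^n(j-1-b)=\binom{n-b}2\ge\binom r2 .$$
Likewise $|E(G)|\ge\binom{r'}2$. Adding these gives $r(r-1)+r'(r'-1)\le n(n-1)$. Therefore
$$(r+r'-1)^2\le2\bigl(r-\tfrac12\bigr)^2+2\bigl(r'-\tfrac12\bigr)^2\le 2n(n-1)+1<2n^2 .\qquad∎$$

Since $\sqrt2<1+1/\sqrt2$, this proves (1) in full.

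**Remark (the Delta Theorem).** In the greedy ordering, the last vertex of any subgraph $H$ of $G$ has at least $\delta(H)$ earlier neighbours. So Proposition 4 gives $\nu(G)\ge b\ge\delta(H)$. The case $H=G$ is the Delta Theorem. Since $b\ge\deg(n)$, we also recover Hall's sharper bound that $\nu(G)$ is at least the degree of the last vertex of any greedy ordering.

## 3. Proof of Theorem 2

The same ordering also gives a representation of the complement. The next lemma is Mitchell's degeneracy bound [7], which builds on a technique of Sinkovic and van der Holst [8]. We include a proof.

**Lemma 5.** *If the vertices of $G$ are ordered so that each has at most $b$ earlier neighbours, then $\operatorname{mr}_\nu(G^c)\le2b+1$.*

*Proof.* We choose $u_1,\dots,u_n\in\mathbb R^{2b+1}$ in turn, keeping every set of at most $b+1$ of them independent. At step $j$, let $N$ be the set of earlier neighbours of $j$ in $G$, and let $U=\{u_i:i\in N\}^\perp$. Then $\dim U\ge b+1$. None of the following finitely many subspaces contains $U$:

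- the span of at most $b$ earlier vectors, because its dimension is too small;
- the hyperplane $u_p^\perp$ for $p<j$ with $p\notin N$, because $u_p\notin\operatorname{span}\{u_i:i\in N\}=U^\perp$ by independence.

Choose $u_j\in U$ outside all of them. This preserves the independence condition, and the resulting vectors represent $G^c$. Each vertex has at most $b$ earlier non-neighbours in $G^c$, so Lemma 3 applies. ∎

*Proof of Theorem 2.* Apply Proposition 4 and Lemma 5 to one greedy ordering of $G$. This gives
$$2\operatorname{mr}_\nu(G)+\operatorname{mr}_\nu(G^c)\le2(n-b)+(2b+1)=2n+1 .$$
Add the same inequality with $G$ and $G^c$ exchanged, and divide by $3$. ∎

Equality holds in Theorem 2 for the self-complementary path $P_4$, which has minimum rank $3$. The conjectured bound $n+2$ for general graphs is not proved here.
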